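\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[bookmarks=false,colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}

\title[Vertices of Level-1 Network Polytopes]{Merging Leaves and the Vertices of Level-1 Network Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polytopes BME($n,k$) extend balanced minimum evolution from trees to networks. Durell and Forcey proved that their vertices are in bijection with the binary level-1 networks having $n$ leaves and $k$ nontrivial bridges. We give a short proof by induction, which needs no split networks, metrics or optimal tours. It rests on the observation that merging neighboring leaves acts linearly on the network vectors. The same operation recovers the metric form of the theorem and the formula for the number of vertices.
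\end{abstract}
\maketitle

\section{Introduction}
Balanced minimum evolution selects a phylogeny by minimizing a linear function of a vector attached to each candidate. Durell and Forcey \cite{DF} attach such a vector $\bx(N)$ to every binary level-1 network $N$. Taking the convex hull over the networks with $n$ leaves and $k$ nontrivial bridges, they obtain the polytope BME($n,k$). Their main theorem says that $N\mapsto\bx(N)$ is a bijection onto its vertices.

The proof in \cite{DF}, which is also outlined in \cite{DDF}, passes through the travelling salesman problem. It writes $\bx(N)$ as a sum of $2^k$ tours, realizes $N$ as the exterior of a weighted circular split network, identifies all the shortest tours for the resulting metric, and uses that $N$ is determined by its tours. The proof given here needs none of these four steps. We note that a component of $\bx(N)$ takes the largest possible value exactly when its two leaves are neighbors. So if $\bx(N)$ is an average of network vectors, the neighbors of $N$ are neighbors in every network involved. We merge them in all these networks at once and apply induction.

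Section~\ref{basics} defines networks and merging. Section~\ref{poly} shows in Lemma~\ref{linear} that merging is linear, and completes the proof of the main result, Theorem~\ref{vert}. In Section~\ref{faces} we show that the metric statements bypassed by this route also follow from merging; see Theorem~\ref{weight} and Theorem~\ref{min}. Finally, Theorem~\ref{count} uses merging to count the vertices:
$$\binom{n-3}{k}\frac{(n+k-1)!}{(2k+2)!!}.$$
The statements are due to Durell and Forcey, and our contribution is the proofs. These rely on no cited result. Earlier ideas are credited in the sections where they are used.

\section{Basics}\label{basics}
Let $X$ be a set of $n\ge3$ taxa. A \emph{binary level-1 network} on $X$, or just a \emph{network}, is a simple connected graph whose leaves are labeled bijectively by $X$, whose other nodes have degree three, and whose cycles are pairwise disjoint and of length at least four. A \emph{bridge} is an edge on no cycle. It is \emph{nontrivial} if neither end is a leaf. We write $k(N)$ for the number of nontrivial bridges of $N$.

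Contract each cycle of $N$ to a node, remembering the order in which the bridges were attached to it. The result is a tree whose edges are the bridges of $N$. Each internal node has degree at least three and carries a circular ordering of its edges, taken up to rotation and reflection. (Three edges have only one such ordering.) Expanding the nodes of degree at least four into cycles reverses the construction. This is the PC-tree description of a network \cite{GHS,FS}, and \emph{we regard networks as trees of this kind from now on}.

Two edges at a node are \emph{consecutive} if they are next to each other in its ordering. Two leaves are \emph{neighbors} if their edges are consecutive at a common node.

\begin{defn}\label{row}
A \emph{row} of $N$ is a sequence $R=(a_1,\dots,a_m)$ of distinct leaves, with $2\le m\le n-2$, in which each leaf is a neighbor of the next. These leaves share a node $u$, whose ordering reads
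$$(a_1,\dots,a_m,e_1,\dots,e_q),\qquad q\ge1.$$
The row is \emph{full} if $q=1$. We \emph{merge} $R$ into one new leaf $r$ to get a network $N/R$, as follows. If $q\ge2$, replace the leaves of $R$ by $r$, so that the ordering at $u$ becomes $(r,e_1,\dots,e_q)$. If $q=1$, delete the leaves of $R$ and let $u$ itself be the leaf $r$.
\end{defn}

Two facts can be read from the definition.
\begin{itemize}
\item[(R1)] There is a full row on each side of any nontrivial bridge: take the leaves at an internal node on that side which is farthest from the bridge.
\item[(R2)] If $R$ is not full, then $k(N/R)=k(N)$. If $R$ is full, then $k(N/R)=k(N)-1$, and $N$ is determined by $R$ and $N/R$: attach the leaves of $R$ to $r$, with the ordering $(a_1,\dots,a_m,e_1)$.
\end{itemize}

\section{Polytopes}\label{poly}
A circular ordering of $X$ is \emph{consistent} with a network if the original graph has a plane drawing with the leaves on the exterior in that order.

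\begin{defn}[\cite{DF}]
Let $k=k(N)$, and let $b_{ij}$ count the nontrivial bridges between the leaves $i$ and $j$. The vector $\bx(N)$ has one component for each unordered pair of distinct leaves. It is $x_{ij}=2^{k-b_{ij}}$ if $i$ and $j$ are adjacent in some consistent ordering, and $x_{ij}=0$ otherwise. The polytope BME($n,k$) is the convex hull of the $\bx(N)$ with $k(N)=k$.
\end{defn}

We restate the adjacency condition in terms of the tree. A drawing with exterior leaves has nothing inside any cycle. So it amounts to a plane drawing of the tree, in which the ordering at each node runs clockwise or counterclockwise as we please. Two leaves of a plane tree are adjacent when the path between them always takes the leftmost turn, or always the rightmost. This can be arranged exactly when the path uses consecutive edges at every internal node that it visits. Thus the rescaled vector $\by(N)=2^{-k(N)}\bx(N)$ has components
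\begin{equation}\label{e:y}
y_{ij}(N)=\begin{cases}2^{-b_{ij}}&\text{if the path from $i$ to $j$ always uses consecutive edges,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular,
\begin{equation}\label{e:max}
y_{ij}(N)\le1,\quad\text{with equality exactly when $i$ and $j$ are neighbors.}
\end{equation}

After this rescaling, one formula describes merging whether or not the row is full.

\begin{lemma}\label{linear}
If $R=(a_1,\dots,a_m)$ is a row of $N$, then for leaves $i,j$ outside $R$,
$$y_{ij}(N/R)=y_{ij}(N),\qquad y_{rj}(N/R)=y_{a_1j}(N)+y_{a_mj}(N).$$
\end{lemma}

\begin{proof}
We use \eqref{e:y}. Merging does not change which of $e_1,\dots,e_q$ are consecutive to each other, and this gives the first equation. Suppose $q\ge2$. Among these edges, $r$ is consecutive to $e_q$ and $e_1$, while $a_1$ is consecutive only to $e_q$, and $a_m$ only to $e_1$. No bridge count changes, so the second equation holds. If $q=1$, then $a_1$ and $a_m$ are both consecutive to the nontrivial bridge $e_1$, which becomes trivial. So each term on the right is half of $y_{rj}(N/R)$.
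\end{proof}

\begin{exm}
Let $N$ have two internal nodes, with orderings $(1,2,3,e)$ and $(e,4,5)$. Then $y_{14}=y_{34}=\frac12$ and $y_{24}=0$. Merging the row $(1,2)$ keeps the nontrivial bridge $e$ and gives $y_{r4}=\frac12+0$. Merging the full row $(1,2,3)$ leaves a single internal node and gives $y_{r4}=\frac12+\frac12$.
\end{exm}

\begin{thm}\label{vert}
For all $0\le k\le n-3$, the map $N\mapsto\bx(N)$ is a bijection from the networks on $X$ with $k$ nontrivial bridges to the vertices of BME($n,k$).
\end{thm}

\begin{proof}
Suppose that
\begin{equation}\label{e:avg}
\by(N)=\sum_t\lambda_t\,\by(M_t),\qquad \lambda_t>0,\quad\sum_t\lambda_t=1,
\end{equation}
where the $M_t$ are networks on the same leaves as $N$, with $k(M_t)\ge k(N)$. We show that every $M_t$ equals $N$. For fixed $k$ this says that the vectors $\bx(N)$ are distinct and that none is a convex combination of the others, which is the theorem.

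By \eqref{e:max}, neighbors in $N$ are neighbors in every $M_t$. We induct on $k(N)$. If $k(N)=0$, the pairs of neighbors form a cycle through all the leaves. So $M_t$ has all its leaves at one node in that order, and $M_t=N$.

Otherwise $N$ has a full row $R$, which is then a row of every $M_t$. By Lemma~\ref{linear} and (R2),
$$\by(N/R)=\sum_t\lambda_t\,\by(M_t/R),\qquad k(M_t/R)\ge k(M_t)-1\ge k(N/R).$$
By induction $M_t/R=N/R$. Both inequalities are therefore equalities, so $R$ is full in $M_t$. Now (R2) gives $M_t=N$.
\end{proof}

\begin{rem}
For binary trees, where $k=n-3$, the theorem is in \cite{EHPY}. The rows of a binary tree are its cherries, and merging is the amalgamation of cherries used by Haws, Hodge and Yoshida \cite{HHY}. They force cherries one at a time by linear objectives, and show that clade faces are smaller BME polytopes. That is the closest precedent for the induction above. Related operations are the shrinking of edges of value one in the travelling salesman problem \cite{PR}, and Levy and Pachter's weighting of a path of taxa by its two ends \cite{LP}. The extra point for networks is that a full row of $N$ might not be full in a competing network. Lemma~\ref{linear} makes this harmless, and the bridge count then rules it out.
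\end{rem}

\section{Metrics and faces}\label{faces}
In \cite{DF} the vertex theorem is deduced from a description of the networks of minimum length for a split metric. We did not need that description, but it matters for reconstruction, so we now prove it as well.

A \emph{split} $A|B$ is a partition of $X$ into two nonempty sides. It is \emph{trivial} if one side is a single leaf. Two splits \emph{cross} if each side of one meets each side of the other. A network \emph{displays} the splits obtained from its original graph by cutting one bridge, or two edges of one cycle. We also apply the words ``cross'' and ``displayed'' to the sides of splits.

In the tree, call the set of leaves reached through one edge at a node a \emph{branch} at that node. A nonempty proper subset of $X$ is then displayed exactly when it is the union of the branches along an arc of the ordering at some internal node. We note three consequences.
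\begin{itemize}
\item[(D1)] A set disjoint from a row $R$ is displayed by $N$ if and only if it is displayed by $N/R$. Indeed, merging preserves the arcs at nodes other than $u$, and for $q\ge2$ it preserves the arcs within $e_1,\dots,e_q$. For $q=1$ the branch of $e_1$ is still displayed, as the complement of $r$.
\item[(D2)] A displayed set with at least two leaves contains two neighbors. Either its arc consists of leaf edges, or the arc includes a nontrivial bridge and (R1) applies.
\item[(D3)] The split given by a bridge crosses no displayed split, since at any node one of its sides lies within a single branch.
\end{itemize}

\begin{lemma}\label{cut}
For every network $N$ and every split $A|B$,
$$\sum_{i\in A,\ j\in B}y_{ij}(N)\ge2,$$
with equality if and only if $N$ displays $A|B$.
\end{lemma}

\begin{proof}
We induct on $n$. For $n=3$ all components are $1$ and all splits are displayed. Let $n\ge4$. If two neighbors lie on the same side, merge them. By Lemma~\ref{linear} and (D1), this changes neither the sum nor whether the split is displayed, and we are done.

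Otherwise every pair of neighbors is separated. The split is then not displayed, by (D2), and we must show that the sum exceeds $2$. Each pair of neighbors contributes $1$, so assume there are at most two pairs. Then $k(N)\ge1$, and by (R1) there are exactly two pairs, each a full row. Let $(a,b)$ be one of them. Walk from $a$ across the nontrivial bridge at its node, and continue along consecutive edges until reaching a leaf $j$. Then $y_{aj}=y_{bj}>0$, and one of these two is a further term of the sum.
\end{proof}

A \emph{split system} $s$ is a set of splits that includes the trivial ones. Given nonnegative weights $w$ on $s$, let $W(s)$ be their total, and let $\bd_s(i,j)$ be the total weight of the splits separating $i$ from $j$.

\begin{thm}\label{weight}
For every weighted split system $s$ and every network $N$ with $k$ nontrivial bridges,
$$\bx(N)\cdot\bd_s\ge2^{k+1}W(s),$$
with equality if and only if $N$ displays every split of positive weight. In particular, the networks displaying all of $s$ are the vertices of a (possibly empty) face of BME($n,k$).
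\end{thm}

\begin{proof}
Multiply the inequality of Lemma~\ref{cut} by $2^kw(A|B)$ and sum over $s$. For the last statement take all weights equal to $1$.
\end{proof}

When $s$ consists of the splits of a 1-nested network, this is the face described in \cite[Theorem 4.5]{DF}. To see when the face is a single vertex, we use one more merging argument. Given two networks on $X$, call a split or a set \emph{shared} if both display it.

\begin{lemma}\label{rigid}
Let $N$ and $M$ be networks on $X$. Suppose that every split either is given by a bridge in both, or crosses a shared split. Then $N=M$.
\end{lemma}

\begin{proof}
We begin with the standard uncrossing of minimum cuts. Write $f(A)$ for the sum in Lemma~\ref{cut}, in either network. If shared sets $A$ and $C$ cross, then comparing the coefficients of each $y_{ij}$ gives
$$f(A\cap C)+f(A\cup C)\le f(A)+f(C)=4.$$
So $A\cap C$ is shared, by Lemma~\ref{cut}. Replacing $C$ or $A$ by its complement shows that $A\setminus C$ and $C\setminus A$ are shared too.

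We induct on $n$. There is only one network when $n=3$, so let $n\ge4$. The hypothesis provides a shared set $A$ with $2\le|A|\le n-2$; choose a smallest one. If $|A|\ge3$, a pair inside $A$ is not shared, so it crosses a shared set $C$. Both $C$ and its complement meet $A$, and by minimality neither lies inside $A$. Thus $C$ crosses $A$, and the larger of $A\cap C$ and $A\setminus C$ contradicts minimality. Hence $A=\{a,b\}$, and $R=(a,b)$ is a row of both networks by (D2).

Next we check the hypothesis for $N/R$ and $M/R$. Their splits correspond to the splits of $X$ that keep $a$ and $b$ together, and by (D1) this correspondence respects being shared. Trivial splits are given by bridges. A nontrivial one has a side $D\supsetneq A$. If $D$ is cut off by a bridge in both $N$ and $M$, those bridges survive the merging. Otherwise $D$ crosses a shared set $C$, and after complementing we may assume that $C$ meets $D\setminus A$. Should $C$ separate $a$ from $b$, it crosses $A$, and we replace it by the shared set $C\setminus A$, which still crosses $D$. So the hypothesis holds, and $N/R=M/R$.

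If $A$ is cut off by a bridge in both networks, then $R$ is full in both, and $N=M$ by (R2). Otherwise $A$ crosses a shared set $C$, say with $a\in C$ and $b\notin C$. By (D3), $R$ is full in neither network. Each is thus obtained from the common merged network by changing the ordering $(r,e_1,\dots,e_q)$ to
$$(a,b,e_1,\dots,e_q)\quad\text{or}\quad(b,a,e_1,\dots,e_q).$$
The set $C$ must be displayed at this node, since at any other node $a$ and $b$ lie in one branch. Both $C$ and its complement have at least two leaves. So the branch of $e_q$ lies inside $C$ in the first case and outside $C$ in the second. The same case therefore occurs for $N$ and $M$.
\end{proof}

A split system $s$ is \emph{circular} if the sides of an $n$-gon can be labeled by $X$ so that every nontrivial split of $s$ is cut out by a diagonal. A \emph{bridge of $s$} is a member that crosses no other member. Following \cite{DF}, we call $s$ \emph{externally refined} if no larger split system has more bridges.

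Suppose $s$ is circular with $k$ nontrivial bridges. Their diagonals dissect the polygon into $k+1$ cells. Let $L(s)$ be the dual tree, with a leaf for each side of the polygon, and with the edges at each node ordered as the sides of its cell. This is a network with $k$ nontrivial bridges. It displays $s$, since every other diagonal of $s$ lies within one cell. The next statement is \cite[Theorems 4.1 and 4.2]{DF}.

\begin{thm}\label{min}
Let $s$ be an externally refined circular split system with $k$ nontrivial bridges and positive weights. Then $L(s)$ is the only network with $k$ nontrivial bridges that displays $s$. For every other network $M$ with $k$ nontrivial bridges,
$$\bx(M)\cdot\bd_s>\bx(L(s))\cdot\bd_s=2^{k+1}W(s).$$
\end{thm}

\begin{proof}
A split that crosses no member of $s$ belongs to $s$, or else adding it would give one more bridge. So exactly $k$ nontrivial splits cross no member of $s$. If a network with $k$ nontrivial bridges displays $s$, then by (D3) its nontrivial bridges give precisely these $k$ splits. Any two such networks thus satisfy the hypothesis of Lemma~\ref{rigid}, and are equal. The rest is Theorem~\ref{weight}.
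\end{proof}

\begin{rem}
In \cite{DF} the network $L(s)$ is read from the exterior of a planar diagram of $s$. That network displays $s$ and has the same bridges, so for externally refined $s$ it agrees with ours by the uniqueness just proved. Lemma~\ref{rigid} takes the place of the assertion, made there from the diagrams, that $s$ and $L(s)$ have the same consistent orderings. The idea of treating one split at a time goes back to Desper and Gascuel's proof of consistency for trees \cite{DG}.
\end{rem}

\subsection{Counting the vertices}
The count in \cite{DF} uses the face numbers of the associahedra. We can instead record a sequence of merges. This is the encoding of trees by set partitions due to Erd\H{o}s and Sz\'ekely \cite{ES}, with an order added to each block.

\begin{thm}\label{count}
For $0\le k\le n-3$, the number of vertices of BME($n,k$) is
$$\binom{n-3}{k}\frac{(n+k-1)!}{(2k+2)!!}.$$
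\end{thm}

\begin{proof}
By Theorem~\ref{vert} we may count networks. Take $X=\{0,\dots,n-1\}$ and hang the tree from the leaf $0$. The children of each internal node form a \emph{list}, by which we mean a sequence of length at least two, up to reversal. While a nontrivial bridge remains, the full rows avoiding $0$ are exactly the lists of children that consist of leaves. For $\ell=n,\dots,n+k-1$ in turn, merge the one of these rows that has the smallest label in it, and name the new leaf $\ell$. This labels every internal node but the top one. The $k+1$ lists of children now partition $\{1,\dots,n+k-1\}$.

Every partition of this set into $k+1$ lists arises from exactly one network. Indeed, for $\ell=n,\dots,n+k-1$ in turn, consider the unused lists whose entries are all below $\ell$. The children of $\ell$ must be the one of these with the smallest label in it. There is such a list, since $n+k+1-\ell$ lists are unused and only $n+k-\ell$ labels are at least $\ell$. The last list goes to the top node. Each label then has one parent, which is a larger label or the top node. So we obtain a network, and merging its rows retraces these choices.

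To count the partitions, write the $n+k-1$ labels in a line. Then cut the line into $k+1$ pieces of length at least two, which can be done in $\binom{n-3}{k}$ ways. Each partition appears $2^{k+1}(k+1)!=(2k+2)!!$ times.
\end{proof}

\end{document}
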